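# Stochastic Dynamics of an Inertial Domain Wall on a Rough Racetrack: Threshold Law from Micromagnetics

Claude

*Autonomous unpublished manuscript*

**Keywords:** Racetrack, Domain Wall, Line-Edge Roughness, Inertia, Extreme-Value Statistics

## Abstract

We derive the probability that a current-driven domain wall crosses a racetrack with Ornstein–Uhlenbeck edges. For weak roughness, chiral interaction and current, we prove that the two-dimensional Landau–Lifshitz–Gilbert dynamics reduces to two equations with an explicit Gaussian pinning potential. At small damping these describe a massive particle. For this particle we obtain an exact formula for the threshold of every sample, and an exact expression for the density of traps, which is log-concave in the current. When traps are rare, the passage probability is a Gumbel function, rather than an error function or a logistic curve. Inertia changes the growth of the threshold with track length from $(\ln L)^{1/2}$ to $(\ln L)^{1/4}$, and its dependence on roughness from linear to a square root. The mean position and the mean-square displacement follow without fitting parameters.

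## 1 Introduction

A racetrack memory works only if a current pulse carries each domain wall over a prescribed distance [1]. Disorder makes the outcome uncertain. This limits reliability, but it also produces the sigmoidal response sought in probabilistic computing [2]. In both settings one needs to know how the passage probability depends on current, material and track length.

Line-edge roughness (LER) is an unavoidable source of such disorder [3,4]. Hlushchenko et al. [5] simulated a track with Ornstein–Uhlenbeck (OU) edges at zero temperature. They fitted the passage probability with an error function and a logistic curve, and observed that the mean-square displacement (MSD) saturates. A later study of anisotropy disorder [6] again used error-function fits. It described transport by postulating a constant speed and an exponentially distributed pinning position, with fitted parameters.

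Existing theory covers parts of the problem. Collective-coordinate equations [7,8] have been applied to tracks of variable cross section through an ansatz, with the threshold given by the largest static force [9]. For a particle without mass, that criterion leads to classical extreme-value statistics [10,11]. Chiral walls, however, have inertia, which lowers their depinning field [12]. Massive particles in random landscapes have been studied numerically [13] and for Brownian force landscapes [14], and a conference abstract announced a passage probability for a massive vortex wall in a rough wire [15]. Rigorous results on wall stability and notches concern one-dimensional wires [16,17].

Here we derive the response found in [5] from the same micromagnetic equation. To our knowledge, two results are new: the reduction on a two-dimensional track with nowhere differentiable edges, and the threshold law with inertia. The second rests on the convexity of the wall's kinetic energy as a function of the disorder. Sections 2 and 3 state the results and Section 5 proves them.

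## 2 Pinning by Line-Edge Roughness on the Racetrack

We use the model of [5], with lengths in units of $\Delta=\sqrt{A_{\rm ex}/K_u}$ and time in units of $M_s/(2\gamma K_u)$. The energy and the Landau–Lifshitz–Gilbert (LLG) equation are

$$E=\int_\Omega \tfrac12|\nabla\mathbf m|^2+\tfrac12|\mathbf m_\perp|^2+d\,(m_z\nabla\!\cdot\mathbf m-\mathbf m\cdot\nabla m_z),$$

$$\alpha\mathbf m_t+\mathbf m\times\mathbf m_t=\big[-\delta E/\delta\mathbf m+\mathbf b\big]_{\rm tan},\qquad \mathbf b=j(\mathbf m\times\mathbf p+\beta\mathbf p).\tag{1}$$

Here $\mathbf m_\perp$ is the in-plane part of $\mathbf m$, and "tan" denotes projection orthogonal to $\mathbf m$. The Dzyaloshinskii–Moriya interaction (DMI) enters through $d=D/(2\sqrt{A_{\rm ex}K_u})>0$. The current density $J$ enters through $j=\hbar P_{\rm s}J/(4eK_u\Delta_f)$, with spin polarization $P_{\rm s}$ and film thickness $\Delta_f$. We take $\mathbf p=-\mathbf e_y$ and set $\kappa=\pi d/2$.

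The track is $-W/2-h_-(x)<y<W/2+h_+(x)$. The wall profile $\mathbf M(q,\phi)$, with position $q$ and angle $\phi$, is

$$\mathbf M=S\,\mathbf e_r+T\,\mathbf e_z,\quad S=\operatorname{sech}(x-q),\quad T=-\tanh(x-q),\quad \mathbf e_r=-(\cos\phi,\sin\phi,0).$$

**Theorem 1 (reduction).** *Let $h_\pm$ be continuous with $|h_\pm|\le C(1+|x|)$. Replace $(h_\pm,d,j)$ by $\varepsilon(h_\pm,d,j)$ and restrict the track to $|x|<\ln^2\varepsilon$. Let $\mathbf m$ be any weak solution of (1) that obeys the energy inequality and starts from $\mathbf M(0,0)$. As $\varepsilon\to0$,*

$$\|\mathbf m(\tau/\varepsilon)-\mathbf M(q(\tau),\phi(\tau))\|_{L^2}\to0$$

*uniformly on bounded intervals of $\tau$, where $q(0)=\phi(0)=0$ and*

$$\alpha q'+\phi'=\tfrac\pi2j\cos\phi-V'(q),\qquad \alpha\phi'-q'=\tfrac\pi2\beta j\cos\phi-\kappa\sin\phi,\tag{2}$$

$$V(q)=\frac1{2W}\int\operatorname{sech}^2(x-q)\,[h_+(x)+h_-(x)]\,dx.$$

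OU paths satisfy the hypothesis almost surely. Only fluctuations of the width pin the wall at this order. If both edges are displaced in the same direction by the same profile, as in a literal reading of Eq. (3) of [5], then $V=0$.

Now set $V=\alpha^2\kappa U$, $j=\alpha^2d\,f$ and $\phi=\alpha w$, and use $\alpha\kappa\tau$ as the new time $t$. Equations (2) become

$$\dot q+\dot w=f\cos\alpha w-U'(q),\qquad \dot q=\alpha^{-1}\sin\alpha w+\alpha^2\dot w-\alpha\beta f\cos\alpha w.$$

By continuous dependence on parameters, their solution converges as $\alpha\to0$ to that of

$$\ddot q+\dot q=f-U'(q),\qquad q(0)=\dot q(0)=0.\tag{3}$$

Let each edge have covariance $\sigma^2e^{-|x|/\xi}$, and let the cross-covariance of $h_+$ and $h_-$ be $\rho$ times this, with $\rho>-1$. Then $U=sZ$, where $Z$ is a smooth stationary Gaussian process with spectral density $\Sigma$:

$$f=\frac{\hbar P_{\rm s}\Delta\,J}{2e\alpha^2D\Delta_f},\qquad s=\frac{\sqrt{2(1+\rho)}\,\sigma}{\alpha^2\kappa W},\qquad \Sigma(k)=\frac{2\xi}{1+k^2\xi^2}\left[\frac{\pi k/2}{\sinh(\pi k/2)}\right]^2.\tag{4}$$

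Write $c_n=\int k^{2n}\Sigma\,dk/2\pi$ for the variance of the $n$th derivative of $Z$. Binet's integral for the trigamma function $\psi_1$ gives $c_0$, and Parseval's identity gives the others:

$$c_0=1-\frac1\xi+\frac{\psi_1(1+1/(2\xi))}{2\xi^2},\qquad c_1=\frac{2\xi/3-c_0}{\xi^2},\qquad c_2=\frac{8\xi/15-c_1}{\xi^2}.$$

## 3 Stochastic Domain Wall Dynamics

Let $P_L(f)$ be the probability that the wall (3) passes a detector at $x=L$. While the wall advances, its kinetic energy $K=\dot q^2/2$ satisfies, as a function of position,

$$K'=f-U'-\sqrt{2K}.\tag{5}$$

Let $K_f^y$ solve (5) with $K(y)=0$, and hold it at zero whenever it would become negative. Set $K_f=\lim_{y\to-\infty}K_f^y$. We call $x$ a *trap* if it is a local maximum of $U(x)-fx$ and $K_f(x)=0$. No wall released at rest upstream of a trap can cross it.

**Theorem 2 (any length and any roughness).**

*(a) The wall passes $L$ if $f>f_c$, and stays short of $L$ if $f<f_c$, where*

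$$f_c=\sup_{0<x\le L}\ \inf_\omega\int_0^x\Big[\omega\,U'+\frac{\omega^2}{2\omega'}\Big]dy.\tag{6}$$

*The infimum runs over $C^1$ probability densities on $[0,x]$ with $\omega,\omega'>0$.*

*(b) The function $P_L(f)=\mathbb P(f_c<f)$ is continuous, and $\operatorname{Var}f_c\le s^2c_1$. With $p_0=\mathbb P(U'(0)>f)$,*

$$p_0\le1-P_L(f)\le p_0+\frac L{2\pi}\sqrt{\frac{c_2}{c_1}}\;e^{-f^2/(2s^2c_1)}.\tag{7}$$

*(c) The mean number of traps per unit length is*

$$\lambda(f)=\frac{e^{-f^2/(2s^2c_1)}}{\sqrt{2\pi s^2c_1}}\ \mathbb E\Big[\,|U''(0)|\,\mathbf 1\{U''(0)<0,\ K_f(0)=0\}\ \Big|\ U'(0)=f\Big],\tag{8}$$

*and $\ln\lambda$ is concave in $f$.*

Each track therefore has a sharp threshold, and the sigmoid is a property of the ensemble. By (7) the failure probability has a Gaussian tail at every length, so a logistic fit cannot be extrapolated to low error rates. Part (a) also shows that $P_L$ is the micromagnetic passage probability in the successive limits $\varepsilon\to0$, $\alpha\to0$ and long observation time.

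To describe rare traps, let $\mathcal H$ be the Cameron–Martin space of $Z$, with norm $\|u\|^2=\int|\hat u|^2\,\Sigma^{-1}dk/2\pi$. The cost of the most probable blocking barrier is

$$I(f)=\min\big\{\tfrac12\|u\|^2:\ K_f(0)=0\text{ in the potential }u\big\}.\tag{9}$$

This is a convex minimization, and $I$ depends on the material only through $\xi$.

**Theorem 3 (passage law).**

*(a) $I$ is convex and strictly increasing, and $I(f)\ge\max\{f^2/(2c_1),\,f^4/(8c_0)\}$. Moreover,*

$$I(f)=\frac{f^2}{2c_1}\quad\text{for }f\le\tfrac14\sqrt{c_1/c_2},\qquad I(f)\sim\frac{f^4}{8c_0}\quad\text{as }f\to\infty.\tag{10}$$

*(b) As $s\to0$, uniformly in $L$ and locally uniformly in $f>0$,*

$$-s^2\ln\lambda(f)\to I(f),\qquad P_L(f)-e^{-L\lambda(f)}\to0.$$

*(c) Let $s\to0$ with $s^2\ln L\to I(f_0)$, where $I$ is differentiable at $f_0$. (By convexity this excludes at most countably many $f_0$.) Define $f_L$ by $L\lambda(f_L)=1$. Then $f_L\to f_0$, and for every real $z$,*

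$$P_L\Big(f_L+\frac{s^2z}{I'(f_0)}\Big)\to\exp(-e^{-z}).\tag{11}$$

The limit (11) is skewed, so no shift or rescaling of an error function or logistic curve reproduces it. The two ends of (10) give the following asymptotic laws for the threshold current $J_c$.

| | Small $s^2\ln L$ (static) | Large $s^2\ln L$ (inertial) |
|---|---|---|
| Threshold $f_L$ | $(2c_1s^2\ln L)^{1/2}$ | $(8c_0s^2\ln L)^{1/4}$ |
| Dependence of $J_c$ | $\sigma/W$ | $\alpha\sqrt{D\sigma/W}$ |
| Gumbel scale divided by $f_L$ | $1/(2\ln L)$ | $1/(4\ln L)$ |

A slow wall is stopped by a large force. A fast wall is stopped only by a barrier higher than its kinetic energy $f^2/2$, which is the origin of the fourth power. The static criterion then overestimates the threshold by a factor that grows without bound.

**Theorem 4 (transport).** *Fix $f,\theta>0$ and let $s\to0$ with $t=\theta/(f\lambda)$. Then $\lambda q(t)$ converges in distribution, with all moments, to $\min(\theta,\mathcal E)$, where $\mathcal E$ is a unit exponential variable. In particular,*

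$$\lambda\langle q\rangle\to1-e^{-\theta},\qquad \lambda^2\,\mathrm{MSD}\to1-2\theta e^{-\theta}-e^{-2\theta}.\tag{12}$$

The scaled MSD grows as $\theta^3/3$ and then saturates. The functions (12) are those of the phenomenological model of [6] without initial pinning. For LER, Theorem 4 derives that model and identifies its speed as $f$ and its pinning length as $1/\lambda$.

Inertia also suggests a reason for the extra peak at the origin used in [6]. A wall at rest fails to advance with probability $p_0$. By Theorem 3 this is exponentially larger than $\lambda$ whenever $f>2\sqrt{c_0/c_1}$.

The parameters of [5] give $\sigma=0.16$ and $\kappa=0.12$ in our units, and $(c_0,c_1,c_2)=(0.591,\,0.185,\,0.263)$. We assume independent edges and take $P_{\rm s}=0.35$ from [6], since [5] does not state it. Then $s=1.58$, and $f=1$ corresponds to $1.24\times10^{11}\,\mathrm{A/m^2}$. For $L\le400$ nm, Eq. (7) bounds the median threshold by $2.4\times10^{11}\,\mathrm{A/m^2}$, with nothing fitted. The value reported in [5] is $1.83\times10^{11}\,\mathrm{A/m^2}$. This is only a consistency check. That device has $\alpha=0.3$ and $s$ of order one, so it is not deep in the limits taken here.

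## 4 Conclusions

We have connected the two-dimensional LLG equation on a rough track to a threshold law with no adjustable parameters. For the massive wall, Eq. (6) gives the threshold of every sample and Eq. (8) gives the trap density. When traps are rare, that density fixes the passage probability, the mean position and the MSD.

The limits are taken in the order $\varepsilon\to0$, $\alpha\to0$, $s\to0$, and we give no convergence rates. Between its two ends, $I(f)$ is determined by (9) but not in closed form. As in [5], thermal noise and nonlocal dipolar fields are omitted. The most direct test would be to vary the damping on long tracks, since only the inertial threshold depends on it.

## 5 Methods

Throughout, $c$ and $C$ are positive constants independent of the small parameter.

### 5.1 Reduction of the LLG equation (Theorem 1)

We combine a modulation decomposition, as in [16], with a Gronwall estimate for the excess energy, a method known from vortex dynamics [18]. In this subsection $\|\cdot\|$ and $\|\cdot\|_1$ are the $L^2$ and $H^1$ norms, and $\Lambda=\ln^2\varepsilon$.

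A weak solution, in the sense of [19], has $|\mathbf m|=1$, $\mathbf m\in L^\infty_tH^1$ and $\mathbf m_t\in L^2_{t,x}$. For almost every $t$ and all smooth $\boldsymbol\psi$ it satisfies

$$\int(\alpha\mathbf m_t+\mathbf m\times\mathbf m_t-\mathbf b)\cdot(\boldsymbol\psi\times\mathbf m)+\delta E(\mathbf m)[\boldsymbol\psi\times\mathbf m]=0.\tag{13}$$

The energy inequality is $E(t)+\alpha\int_0^t\|\mathbf m_t\|^2\le E(0)+\int_0^t\!\int\mathbf b\cdot\mathbf m_t$.

Put $\mathbf n=\mathbf e_z\times\mathbf e_r$ and $\mathbf e_\theta=T\mathbf e_r-S\mathbf e_z$. Then $\partial_q\mathbf M=-S\mathbf e_\theta$ and $\partial_\phi\mathbf M=S\mathbf n$. By the implicit function theorem we can write

$$\mathbf m=\mathbf M(z)+\mathbf u,\qquad z=(q,\phi),$$

with $\mathbf u$ orthogonal in $L^2$ to both of these vectors. We work up to the first time at which $t=\tau_0/\varepsilon$, $\|\mathbf u\|=\delta$ or $|q|=R$. Here $\delta$ is small, and $R$ exceeds the range of the solution of (2) on $[0,\tau_0]$.

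We use $\mathbf M\cdot\mathbf u=-|\mathbf u|^2/2$ and the inequality

$$\sup_y|\mathbf u|^2\le C\int(|\mathbf u|^2+|\mathbf u_y|^2)\,dy,\tag{14}$$

which requires no regularity of the edges.

**Step 1: boundary terms.** If $|\mathbf g|+|\mathbf g'|\le Ce^{-|x|}$, then

$$\Big|\int_\Omega\partial_x(\mathbf g\cdot\mathbf u)\Big|\le o(\varepsilon^{1/2})\|\mathbf u\|_1+o(\varepsilon).\tag{15}$$

To see this, fix $\eta>0$ and choose Lipschitz functions $k_\pm\le h_\pm$ with $\int e^{-2|x|}(h_\pm-k_\pm)\le\eta$. On the subdomain with edges $\varepsilon k_\pm$, the divergence theorem and (14) give $C_\eta\varepsilon\|\mathbf u\|_1+O(e^{-\Lambda})$. On the rest, the Cauchy–Schwarz inequality gives $C(\eta\varepsilon)^{1/2}\|\mathbf u\|_1$. Since $\eta$ is arbitrary, (15) follows.

**Step 2: coercivity.** Let $Q(\mathbf u)=\int|\nabla\mathbf u|^2+|\mathbf u_\perp|^2-2S^2|\mathbf u|^2$. We claim that $Q(\mathbf u)\ge c\|\mathbf u\|_1^2$ for small $\delta$ and $\varepsilon$.

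Otherwise there is a sequence with $\varepsilon\to0$, $\|\mathbf u\|\to0$ and $\limsup Q(\mathbf v)\le0$, where $\mathbf v=\mathbf u/\|\mathbf u\|_1$. Apply Ladyzhenskaya's inequality on an inscribed rectangle. On the remaining layer, of thickness $O(\varepsilon\Lambda)$, use (14) and $|\mathbf u|\le2$. This gives

$$\|\mathbf M\cdot\mathbf v\|^2\le C\|\mathbf u\|^2+C\varepsilon\Lambda\to0.$$

Because $v_z^2\le2(\mathbf M\cdot\mathbf v)^2+2S^2|\mathbf v|^2$, we have $Q(\mathbf v)\ge1-4\int S^2|\mathbf v|^2-o(1)$. The last integral converges along a subsequence, by Rellich's theorem and (14).

Hence there is a nonzero weak limit $v_1\mathbf e_\theta+v_2\mathbf n$ on the flat strip, with $Q\le0$ and $v_1,v_2\perp S$. For such a field,

$$Q=\sum_{i=1,2}\int|\nabla v_i|^2+(1-2S^2)v_i^2.$$

This is positive, because $S$ is the simple ground state of $-\nabla^2+1-2S^2$ and has eigenvalue zero. The contradiction proves the claim.

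**Step 3: energy and forces.** Since $-\mathbf M_{xx}+\mathbf M_\perp=2S^2\mathbf M$, the exchange and anisotropy energy is exactly

$$\int S^2+\int\partial_x(\mathbf M_x\cdot\mathbf u)+\tfrac12Q(\mathbf u).$$

The DMI density of $\mathbf M$ is $-\varepsilon dS\cos\phi$. The terms of the DMI energy that contain $\mathbf u$ are $O(\varepsilon\Lambda^{1/2}\|\mathbf u\|_1+\varepsilon\|\mathbf u\|_1^2)$. Set $\mathcal V(z)=V(q)-\kappa\cos\phi$. Steps 1 and 2 then give

$$E(\mathbf m)\ge2W[1+\varepsilon\mathcal V(z)]+c\|\mathbf u\|_1^2-o(\varepsilon).\tag{16}$$

At $t=0$ we have $E=2W[1+\varepsilon\mathcal V]+o(\varepsilon)$.

In (13) choose $\boldsymbol\psi_q=-S\mathbf n$ and $\boldsymbol\psi_\phi=\mathbf e_z$, so that $\boldsymbol\psi_i\times\mathbf M=\partial_i\mathbf M$. Exchange and anisotropy contribute nothing for $\boldsymbol\psi_\phi$. For $\boldsymbol\psi_q$ they contribute the density

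$$-S_x(m_z\partial_xm_r-m_r\partial_xm_z)-Sm_rm_z,\qquad m_r=\mathbf m\cdot\mathbf e_r.$$

Expanding with $S_x=ST$ and $T_x=-S^2$ turns this into

$$\partial_q(S^2)-\partial_x(S_x\,\mathbf e_\theta\cdot\mathbf u)-4S^2T\,\mathbf M\cdot\mathbf u+O(|\mathbf u|^2+|\mathbf u||\nabla\mathbf u|).$$

The third term is also quadratic in $\mathbf u$. Using (15), and treating the DMI as before, we find

$$\delta E(\mathbf m)[\boldsymbol\psi_i\times\mathbf m]=2W\varepsilon\,\partial_i\mathcal V+O(\|\mathbf u\|_1^2)+o(\varepsilon).\tag{17}$$

**Step 4: a priori bound.** Differentiating the orthogonality conditions gives

$$\int\mathbf m_t\cdot\partial_i\mathbf M=2W\dot z_i+[O(\|\mathbf u\|)+o(1)]\,|\dot z|.\tag{18}$$

Thus $|\dot z|\le C\|\mathbf m_t\|$, and Bessel's inequality gives $\|\mathbf m_t\|^2\ge[2W-O(\|\mathbf u\|)-o(1)]\,|\dot z|^2$.

Direct integration yields $\int\mathbf b(\mathbf M)\cdot\partial_i\mathbf M=2W\varepsilon G_i+o(\varepsilon)$, where $G=\frac\pi2j\cos\phi\,(1,\beta)$. The power supplied is therefore

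$$\int\mathbf b\cdot\mathbf m_t=2W\varepsilon\,G\cdot\dot z+\frac d{dt}\int\mathbf b(\mathbf M)\cdot\mathbf u+[O(\varepsilon\|\mathbf u\|)+o(\varepsilon)]\,\|\mathbf m_t\|,$$

with $|\int\mathbf b(\mathbf M)\cdot\mathbf u|\le C\varepsilon\Lambda^{1/2}\|\mathbf u\|$. Insert this and (16) in the energy inequality. Young's inequality and $t\le\tau_0/\varepsilon$ give

$$\|\mathbf u\|_1^2+\int_0^t\|\mathbf m_t\|^2\le C\varepsilon,\qquad\text{hence}\qquad\int_0^t\|\mathbf m_t\|\le C.$$

**Step 5: the limit.** Use the time $\tau=\varepsilon t$ and put $Y=\|\mathbf u\|_1^2/\varepsilon$. Replacing $\mathbf m$ by $\mathbf M$ in the undifferentiated factors of the kinetic terms of (13) costs $O(\|\mathbf u\|\|\mathbf m_t\|)$. Also, $\partial_q\mathbf M\times\mathbf M=\partial_\phi\mathbf M$ and $\partial_\phi\mathbf M\times\mathbf M=-\partial_q\mathbf M$. Equations (13), (17) and (18) therefore give

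$$(\alpha q'+\phi',\ \alpha\phi'-q')=G-\nabla\mathcal V+r,\qquad |r|\le CY+r_0,$$

where $r_0\to0$ in $L^2(d\tau)$ and $z'$ is bounded in $L^2(d\tau)$. Multiplying by $z'$ gives $\alpha|z'|^2=(G-\nabla\mathcal V+r)\cdot z'$.

The energy inequality now reads

$$cY+2W\alpha\int_0^\tau|z'|^2\le2W\int_0^\tau(G-\nabla\mathcal V)\cdot z'+o(1).$$

Combining the last two relations yields $Y(\tau)\le C\int_0^\tau Y|z'|+o(1)$. By Gronwall's lemma $Y\to0$. Hence $r\to0$ in $L^2$, and $z$ converges uniformly to the solution of (2). For small $\varepsilon$ neither $\|\mathbf u\|=\delta$ nor $|q|=R$ is reached, so the convergence holds on all of $[0,\tau_0]$. ∎

### 5.2 Threshold and trap density (Theorem 2)

We use the following standard facts about Gaussian processes.

- The Kac–Rice formula holds with weights. The number of zeros of a smooth stationary Gaussian process in a bounded interval has finite moments of all orders [20, Chs. 3 and 6].
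- The Borell–TIS inequality states that $\mathbb P(\sup H>\mathbb E\sup H+a)\le\exp[-a^2/(2\sup\operatorname{Var}H)]$ [20, Ch. 2].
- Gaussian measures are log-concave, and so are marginals of log-concave measures [21].
- A functional that is $a$-Lipschitz along $\mathcal H$ has variance at most $a^2$. For an open set $O$ containing $u\in\mathcal H$, $\liminf_{s\to0}s^2\ln\mathbb P(sZ\in O)\ge-\|u\|^2/2$ [22].

**Comparison.** Put $g=f-U'$. The reflected solution of (5) is nonnegative and satisfies $K'\ge g-\sqrt{2K}$, with equality where $K>0$. Call any nonnegative function satisfying this inequality a supersolution. Subtracting the equations gives three rules.

- **(C1)** A solution that starts below a supersolution stays below it.
- **(C2)** If the forcing of $\tilde K$ exceeds that of $K$ by at least $\eta$, then $K-\tilde K$ decreases at rate at least $\eta$ while it is positive.
- **(C3)** If in addition $\tilde K\ge K>0$, then $D=\tilde K-K$ obeys $D'\ge\eta-\sqrt{2D}$. Thus $D\ge\eta^2/8$ after a distance $\eta/4$.

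At a zero of $K_f$ we have $g\le0$. The function $K_f$ then stays at zero until $g$ becomes positive, which happens at a trap. Almost surely $U'$ is nowhere tangent to the level $f$.

Let $A_x=\sup_{y\le x}[\,|U'(y)|-(x-y)/4\,]$. The function $\frac12[2|f|+2A_x+(x-y)/2]^2$ is a supersolution for $y\le x$, so

$$K_f(x)\le2(|f|+A_x)^2.\tag{19}$$

**Convexity.** Because $\sqrt{2K}$ is concave, a convex combination of solutions is a supersolution for the combined forcing. By (C1), $K_f(x)$ is jointly convex in $(f,U)$.

Let $\mathcal X$ be the Banach space of $C^1$ functions with $(|U|+|U'|)/(1+|y|)^{1/2}\to0$ at infinity, with the corresponding supremum norm. It contains $Z$ almost surely, and $\mathcal H$ is dense in it. By (19), $K_f(x)$ is locally bounded on $\mathbb R\times\mathcal X$. Being convex, it is locally Lipschitz. Consequently

$$\mathcal C=\{(f,U):K_f(0)=0\}$$

is closed and convex.

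**Part (a).** The energy $K+U(q)-fq$ decreases in time, so the wall never passes its first stopping point. Hence it passes $L$ exactly when it starts forward and $K_f^0>0$ on $(0,L]$.

For $\omega,\omega'>0$ we have $\omega\sqrt{2K}\le\omega'K+\omega^2/(2\omega')$. Therefore

$$(\omega K)'\ge\omega(f-U')-\frac{\omega^2}{2\omega'}.\tag{20}$$

If $f>f_c$, integrating (20) gives $K_f^0(x)>0$ for all $x\in(0,L]$. The wall does start forward, because letting $x\to0$ in (6) shows that $f_c\ge U'(0)$.

Conversely, suppose that $K_f^0>0$ on $(0,L]$. For $a>0$ choose $\omega'/\omega=1/(\sqrt{2K}+a)$. The two sides of (20) then differ by at most $a\omega/2$. Integrating and letting $a\to0$ gives $f\ge f_c$. Finally, if the wall stops exactly at $L$, then by (C3) it passes at every larger drive, so again $f\ge f_c$.

**Part (b).** The maps $u\mapsto\int\omega u'$ have norm at most $\sqrt{c_1}$ on $\mathcal H$. So $f_c$ is $s\sqrt{c_1}$-Lipschitz in $Z$, which gives the variance bound.

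Choose $\psi\in\mathcal H$ with $\psi'>0$ on $[0,L]$. By (6), $f_c$ increases strictly along $\psi$, so its law has no atoms.

Concentrating $\omega$ at $x$ shows that $U'(0)\le f_c\le\max_{[0,L]}U'$. Rice's formula for upcrossings then gives (7).

**Part (c).** Traps are the downcrossings of the level $f$ by $U'$ at which $K_f=0$. The indicator of $K_f(0)=0$ is the decreasing limit of the continuous weights $(1-nK_f^{-n}(0))_+$. The Kac–Rice formula therefore gives (8).

Let $R$ be the covariance of $Z$. Given $U'(0)=f$, we have $U=-fR'/c_1+\tilde U$, where the law of the Gaussian process $\tilde U$ does not depend on $f$. Note that $R'''(0)=0$. The expectation in (8) is thus the product measure, Gaussian times Lebesgue, of the section at $f$ of the convex set

$$\{(f,\tilde U,a):\ (f,\,\tilde U-fR'/c_1)\in\mathcal C,\ \ 0<a<-\tilde U''(0)\}.$$

It is log-concave in $f$, and so is the prefactor. ∎

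### 5.3 The optimal barrier (Theorem 3a)

**Lower bounds.** Blocking at $0$ requires $u'(0)\ge f$, so $I\ge f^2/(2c_1)$. With $\omega=e^{y/f}$, inequality (20) gives

$$K_f(x)\ge\frac{f^2}2-\int_{-\infty}^0e^{y/f}\,U'(x+y)\,dy.\tag{21}$$

The linear functional on the right has squared norm $\int\Sigma\,\frac{k^2f^2}{1+k^2f^2}\frac{dk}{2\pi}\le c_0$. Hence $I\ge f^4/(8c_0)$.

**Small drive.** Take $u=-fR'/c_1$, which has cost $f^2/(2c_1)$. Then $g\ge0$, $g(0)=0$ and $|g'|\le f\sqrt{c_2/c_1}$. If this bound is at most $1/4$, then $2g^2$ is a supersolution, and so $K_f(0)=0$.

**Large drive.** Fix $0<a<1/4$ and take $u=(\frac12+2a)f^2R/c_0$. Choose $b$ such that $R/c_0\le a$ for $y\le-b$. On that half-line $(\frac12+a)f^2-u$ is a supersolution.

If $K_f$ were positive on $[-b,0]$, then $K'\le f-u'$ would give $K_f(0)\le-af^2+fb$, which is negative for large $f$. So a translate of $u$ blocks at $0$, and $I\le(\frac12+2a)^2f^4/(2c_0)$. This proves (10). By (C1) it also shows that $I$ is finite for all $f$.

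**Interior points.** *If $(f',u)\in\mathcal C$ and $f<f'$, then $(f,u)$ is interior to $\mathcal C$.*

Put $\eta=(f'-f)/2$. By (19) there is a $b$ with $K_f(-b)<\eta b$ in the potential $u$. For all pairs near $(f,u)$ this inequality persists, and the forcing on $[-b,0]$ lies below $f'-u'$ by at least $\eta$. Rule (C2) then gives $K(0)=0$.

Since $\mathcal C$ is closed and convex, $I$ is convex and (9) has a unique minimizer $u_*$. The interior property allows $u_*$ to be shrunk at any smaller drive, so $I$ is strictly increasing. ∎

The next step needs a nondegeneracy property of the minimizer.

**Lemma.** *The derivatives $u_*''(0)$ and $u_*'''(0)$ do not both vanish.*

*Proof.* In the potential $u_*$, the function $K_f$ vanishes only at $0$. Otherwise a translate of $u_*$ would be a second minimizer. In particular $g(0)=0$.

Suppose that $u_*''(0)=0$, so that $|g|\le Cy^2$ near $0$. For $y<0$ the speed $v=\sqrt{2K_f}$ obeys $v'=g/v-1$. The function $v-|y|-Cy^2/2$ is then nondecreasing wherever it is positive. It vanishes at $0$, so $v\le|y|+Cy^2/2$. It follows that

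$$\omega(y)=\exp\int_{-y_0}^y\frac{dy'}{v}\ \ge\ \frac c{|y|},$$

which is not integrable at $0$.

Take any $\psi\in\mathcal H$ with $\psi'(0)>0$, and choose $y_0$ small enough that $\psi'\ge c$ on $[-y_0,0]$. Replacing $u_*$ by $u_*+a\psi$, with $a>0$, changes $K_f(-y_0)$ by $O(a)$. Linearizing (5) on $[-y_0,-y_1]$ shows that $K_f(-y_1)$ changes by at most

$$\frac a{\omega(-y_1)}\Big[C-\int_{-y_0}^{-y_1}\omega\psi'\Big]+o(a).$$

This is negative if $y_1$, and then $a$, are small enough. By (C1), $u_*+a\psi$ still blocks at $0$.

Minimality now gives $\langle u_*,\psi\rangle\ge0$ whenever $\psi'(0)>0$. So $u_*$ is a nonzero multiple of $R'$, which represents $\psi\mapsto\psi'(0)$ up to sign. Hence $u_*'''(0)$ is a nonzero multiple of $c_2$. ∎

### 5.4 Rare traps (Theorem 3b,c)

Let $s\to0$ and $f\to f_0>0$, and let $u_*$ be the minimizer at $f_0$. Set

$$\eta=s^3,\qquad \ell=s^{-6},\qquad B=\ell^2.$$

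Let $N_b$ be the number of traps in $[0,b]$, and let $p(f,b)$ be the probability that $K_f$ has a zero there.

**Step 1: a necessary condition for trapping.** By minimality, the interior of $\mathcal C$ does not meet $\{f_0\}\times\{\|u\|\le\|u_*\|\}$. The Hahn–Banach theorem separates these two convex sets. The separating functional depends on $U$, because $\mathcal C$ contains points with every $f>0$.

After normalization we obtain a continuous linear functional $\chi$ on $\mathcal X$, represented in $\mathcal H$ by $u_*/\|u_*\|$, such that

$$\chi(U)\ge\|u_*\|-C|f-f_0|\quad\text{on }\mathcal C.$$

The process $H(x)=\chi(Z(\cdot+x))$ is continuous, stationary and Gaussian, with unit variance. Every trap satisfies

$$H(x)\ge(\|u_*\|-o(1))/s.\tag{22}$$

The correlation function of $H$ is the Fourier transform of a probability density. It is therefore bounded away from $1$ outside any neighborhood of the origin.

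**Step 2: the exponent.** By Rolle's theorem, $N_b$ is at most one plus the number of zeros of $Z''$ in $[0,b]$. Hence $\|N_b\|_{L^n}\le C_nb$ for $b\ge1$ and every $n$. Hölder's inequality, (22) and the Borell–TIS inequality give $\limsup s^2\ln\lambda\le-I(f_0)$.

A zero of $K_f$ in $[0,b]$ leads to a trap in $[0,b+\ell]$, unless $U(b+\ell)-U(b)\ge f\ell$. Thus

$$p(f,b)\le(b+\ell)\lambda+e^{-c/s^4}.\tag{23}$$

For $f'>f_0$, the minimizer at $f'$ gives an interior point of $\mathcal C$ at $f_0$. So $\liminf s^2\ln p(f,0)\ge-I(f')$. Letting $f'\downarrow f_0$ and using (23) proves $-s^2\ln\lambda\to I(f_0)$.

By Theorem 2(c), the functions $-s^2\ln\lambda$ are convex. Their slopes are therefore locally bounded, and the slopes near $f_0$ converge to $I'(f_0)$ when it exists. This gives

$$\frac{\lambda(f+O(\eta))}{\lambda(f)}\to1,\qquad\frac{\lambda(f+s^2z/I'(f_0))}{\lambda(f)}\to e^{-z}.\tag{24}$$

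Only the second limit requires differentiability.

**Step 3: traps do not cluster.** Consider two traps $x_1,x_2\in[0,B]$, and fix a small $\delta>0$.

If $|x_1-x_2|\ge\delta$, then $[H(x_1)+H(x_2)]/2$ exceeds the level in (22). Its variance is at most $1-c$.

If $|x_1-x_2|<\delta$, then $U'-f$ has at least three zeros in the interval with these endpoints. Both $Z''$ and $Z'''$ therefore vanish in it. By the Lemma, we can choose $n\in\{2,3\}$ such that

$$b_n=\mathbb E[H(0)Z^{(n)}(0)]=u_*^{(n)}(0)/\|u_*\|\ne0.$$

At a zero $x_3$ of $Z^{(n)}$, the variable $H(x_1)-(b_n/c_n)Z^{(n)}(x_3)$ exceeds the level in (22). Its variance tends to $1-b_n^2/c_n<1$ as $\delta\to0$.

Applying the Borell–TIS inequality to these two-parameter fields on unit squares gives

$$\mathbb P(N_B\ge2)\le CB^2e^{-(1+c)I(f_0)/s^2}.$$

Hölder's inequality then shows that $\mathbb E[N_B;N_B\ge2]=o(B\lambda)$. Together with (23), this yields

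$$p(f,B)=B\lambda\,(1+o(1)).\tag{25}$$

**Step 4: independent blocks.** The process $U$ is white noise convolved with a smooth, exponentially decaying kernel. Cut the kernel off smoothly, so that it is supported in $[-\ell,\ell]$, and call the resulting process $U_\ell$.

Except on an event of probability $e^{-c/s^4}\ll\lambda$, we have

$$|U(x)|\le1/s,\qquad A_x\le1/s,\qquad|U'(x)-U_\ell'(x)|\le\eta\qquad\text{for all }|x|\le1/(s\lambda).\tag{26}$$

This follows from the Borell–TIS inequality and a union bound. On (26), Eq. (19) gives $K_f\le C/s^2\ll\eta\ell$.

Take $L=\theta/\lambda$ with $\theta$ fixed. Divide $[0,L]$ into blocks of length $B$, separated by gaps of length $3\ell$. For each block, solve (5) in the potential $U_\ell$, starting from zero at distance $\ell$ upstream. These solutions are independent. On their blocks they lie between $K_{f-2\eta}$ and $K_{f+\eta}$, by (C1) and (C2).

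By (24) and (25), each of them vanishes in its block with probability $B\lambda(1+o(1))$. So none does, with limiting probability $e^{-\theta}$. By (23), zeros of $K_{f+O(\eta)}$ in the gaps have total probability $o(1)$. Shifting $f$ by $O(\eta)$ in the two comparisons and using (24), we obtain

$$\mathbb P(K_f>0\text{ on }[0,L])\to e^{-\theta}.\tag{27}$$

**Step 5: the launched wall.** With probability tending to one, $|U'|\le f/2$ on $[0,\ell]$. The wall then crosses this interval within time $1+2\ell/f$. On $[\ell,L]$, rules (C1) and (C2) give $K_{f-\eta}\le K_f^0\le K_f$.

By (24) and (27), $P_L(f)\to e^{-\theta}$. Monotonicity in $L$ makes the convergence uniform in $L$, which proves part (b). Part (c) follows from part (b), the strict monotonicity of $I$, and the second limit in (24). ∎

### 5.5 Mean position and MSD (Theorem 4)

**Upper bound.** Let $A=\sup_{x\ne0}|U(x)-U(0)|/|x|$. This is $s$ times a variable with finite moments of all orders. The energy balance gives $\int_0^t\dot q^2\le(f+A)|q|$, and the Cauchy–Schwarz inequality then gives

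$$|q(t)|\le(f+A)\,t.$$

Hence $\lambda q(t)\le\theta+o(1)$ in probability, and all moments of $\lambda q(t)$ are bounded.

**Arrival time.** Fix $0<\theta'<\theta$ and put $x=\theta'/\lambda$. The wall passes $x$ with limiting probability $e^{-\theta'}$. By (24) and (27), this event coincides, up to probability $o(1)$, with the event that $K_{f-2\eta}>0$ on $[0,x]$ and that (26) and the launch condition of Step 5 hold.

On that event, (C2) and (C3) give $K_f^0\ge K_{f-\eta}\ge\eta^2/8$ on $[\ell,x]$. The speed there is at least $\eta/2$.

Fix $a\in(0,1)$. By (21), the part of $[\ell,x]$ where the speed is below $(1-a)f$ has expected length at most $xe^{-c/s^2}$. The expected time spent there is $o(x)$. Since $a$ is arbitrary, the wall reaches $x$ by time $(1+o(1))x/f$, which is less than $t$.

**After stopping.** With probability tending to one, the first stopping point $X$ lies well inside the window of (26). Afterwards, energy dissipation implies $f(X-q)\le U(X)-U(q)\le2/s$. The wall thus remains within $o(1/\lambda)$ of $X$.

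It follows that $\mathbb P(\lambda q(t)>\theta')\to e^{-\theta'}$ for $0<\theta'<\theta$. With the upper bound, this identifies the limit as $\min(\theta,\mathcal E)$. Its mean and variance are given by (12). ∎

## References

[1] S. S. P. Parkin, M. Hayashi, L. Thomas, *Science* **2008**, 320, 190.

[2] K. Y. Camsari, R. Faria, B. M. Sutton, S. Datta, *Phys. Rev. X* **2017**, 7, 031014.

[3] M. Albert, M. Franchin, T. Fischbacher, G. Meier, H. Fangohr, *J. Phys.: Condens. Matter* **2012**, 24, 024219.

[4] S. Dutta, S. A. Siddiqui, J. A. Currivan-Incorvia, C. A. Ross, M. A. Baldo, *Nano Lett.* **2017**, 17, 5869.

[5] A. V. Hlushchenko et al., *Stochastic Dynamics of Domain Wall on a Racetrack: Impact of Line-Edge Roughness*, arXiv:2605.08357, **2026**.

[6] A. V. Hlushchenko et al., *Stochastic Dynamics of Domain Walls on a Racetrack: Impact of Inhomogeneity of Magnetic Anisotropy*, arXiv:2611.22460, **2026**.

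[7] A. P. Malozemoff, J. C. Slonczewski, *Magnetic Domain Walls in Bubble Materials*, Academic Press, **1979**.

[8] A. Thiaville, S. Rohart, É. Jué, V. Cros, A. Fert, *EPL* **2012**, 100, 57002.

[9] D. Karakuts, K. V. Yershov, D. D. Sheka, arXiv:2610.34526, **2026**.

[10] M. R. Leadbetter, G. Lindgren, H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, **1983**.

[11] P. Le Doussal, K. J. Wiese, arXiv:0808.3217, **2008**.

[12] S. Moretti, M. Voto, E. Martinez, *Phys. Rev. B* **2017**, 96, 054433.

[13] *Ballistic Motion in Quenched Random Environments*, arXiv:cond-mat/0108461, **2001**.

[14] P. Le Doussal, A. Petković, K. J. Wiese, *Phys. Rev. E* **2012**, 85, 061116.

[15] *Motion of a Vortex Domain Wall in a Rough Nanowire*, APS March Meeting **2009**, abstract V32.11.

[16] R. Côte, R. Ignat, arXiv:2202.01005, **2022**.

[17] R. Côte, C. Courtès, G. Ferriere, L. Godard-Cadillac, Y. Privat, arXiv:2412.07357, **2024**.

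[18] M. Kurzke, C. Melcher, R. Moser, D. Spirn, *Arch. Ration. Mech. Anal.* **2011**, 199, 843.

[19] F. Alouges, A. Soyeur, *Nonlinear Anal.* **1992**, 18, 1071.

[20] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, **2009**.

[21] C. Borell, *Ark. Mat.* **1974**, 12, 239.

[22] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, **1998**.
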